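# The Hasegawa–Thielecke theorem with and without negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangel, Melliès and Munch-Maccagnoni proved that central and thunkable maps coincide in a dialogue duploid. They asked whether the involutive negation can be dispensed with, and suggested a refinement for closed linearly distributive duploids. We prove the theorem, in both polarities, for a negation which need not be involutive, monoidal or coherent. This establishes their refinement when the closure is natural in all its variables. We then show that the refinement fails with only the naturality they list. Linear distributivity is also insufficient for probabilistic computation, and in the presence of weakening and contraction. Over the category of sets, we determine exactly which monads give a counterexample inside a dialogue duploid. Finally, every small symmetric monoidal duploid embeds fully in a dialogue duploid, so that a map is thunkable precisely when it stays central in every extension.

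## 1. Introduction

### 1.1. Two tests of purity

Take a language with a call-by-value binder $\mathbf{let}^{\oplus}$ and a call-by-name binder $\mathbf{let}^{\ominus}$. An expression $f$ is *central* if it can be exchanged with every other expression $e$:

$$\mathbf{let}^{\oplus}\,x=f\ \mathbf{in}\ \mathbf{let}^{\oplus}\,y=e\ \mathbf{in}\ h\quad=\quad\mathbf{let}^{\oplus}\,y=e\ \mathbf{in}\ \mathbf{let}^{\oplus}\,x=f\ \mathbf{in}\ h.$$

It is *thunkable* if it can be moved inside every suspended computation:

$$\mathbf{let}^{\oplus}\,x=f\ \mathbf{in}\ \mathbf{let}^{\ominus}\,z=g\ \mathbf{in}\ k\quad=\quad\mathbf{let}^{\ominus}\,z=(\mathbf{let}^{\oplus}\,x=f\ \mathbf{in}\ g)\ \mathbf{in}\ k.$$

Thunkable expressions are central. A coin toss shows that the converse fails in general: independent tosses commute, but tossing once differs from tossing at each use of $z$.

In a duploid, the first equation concerns the tensor product $\otimes$ and the second is an instance of associativity. Their duals are centrality for the disjunction $⅋$ and *linearity*. Our starting point is the following result of Mangel, Melliès and Munch-Maccagnoni [MMM26, §11].

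> **Hasegawa–Thielecke theorem.** In a dialogue duploid, a map is central for $\otimes$ if and only if it is thunkable.

### 1.2. Removing negation

A dialogue duploid has an involutive negation, yet neither centrality nor thunkability mentions it. Deleting it leaves a *linearly distributive duploid*, in which $\otimes$ and $⅋$ are related only by distributors $A\otimes(B⅋C)\to(A\otimes B)⅋C$. The best possible statement would be that the theorem holds in all such duploids.

A more cautious refinement is suggested, without proof, at the end of [MMM26, §11]. Suppose that there are bijections

$$\mathcal D(X\otimes Y,\;Y'⅋Z)\;\cong\;\mathcal D(X,\;(Y\multimap Y')⅋Z)\tag{1}$$

natural component-wise in $X$, $Y'$ and $Z$. Then the maps central for $⅋$ should be the linear ones. We settle both statements.

### 1.3. Summary and main contributions

After recalling duploids in §2, we prove in §3 a stronger form of the theorem.

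**Theorem A.** *In a duploid with $\otimes$, $⅋$ and a weak negation (Definition 3.1), the maps central for $\otimes$ are the thunkable maps, and the maps central for $⅋$ are the linear maps. This applies to dialogue duploids, and whenever (1) is natural in $Y$ as well.*

In §4 we introduce *fragments*. These are full sub-duploids of a dialogue duploid, closed under all connectives except negation. They are linearly distributive under any axioms valid in dialogue duploids. In §5 we use them to show that the hypothesis of Theorem A cannot simply be dropped.

**Theorem B.** *Both conclusions of Theorem A fail in each of the following:*

1. *a fragment whose monad is the finite distribution monad;*
2. *a fragment with finite hom-sets and bijections (1) natural in $X$, $Y'$ and $Z$;*
3. *a fragment with weakening and contraction on both sides.*

*In the first two, every map is central for both $\otimes$ and $⅋$.*

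Over sets, §6 locates the failure exactly. A monad $T$ on $\mathbf{Set}$ is *affine* if $T1\cong1$.

**Theorem C.** *In a fragment over $\mathbf{Set}$ whose monad is not affine, every map central for $\otimes$ is thunkable. Conversely, every affine monad is the monad of a fragment over $\mathbf{Set}$.*

In §7 we obtain a form of the theorem which needs neither negation nor disjunction.

**Theorem D.** *Every small symmetric monoidal duploid has a fully faithful strong monoidal functor into a dialogue duploid. A map is thunkable if and only if its image under every strong monoidal functor is central.*

We discuss earlier work in §8 and conclude in §9.

## 2. Duploids

We follow [MMM26, §§2–5]. A *non-associative category* has identities and a unital composition $\circ$. A path $(f,g,k)$ of three consecutive maps *associates* if $k\circ(g\circ f)=(k\circ g)\circ f$. A map is *thunkable* if all such paths starting with it associate, and *linear* if all those ending with it do. An object is *positive* if all maps out of it are linear, and *negative* if all maps into it are thunkable.

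In a *duploid*, every object is positive or negative. Every $X$ has a positive shift $\omega:X\to{\Downarrow}X$, a thunkable map through which each $f:X\to Y$ factors uniquely as $f^\dagger\circ\omega$. Dually, it has a negative shift ${\Uparrow}X\to X$. These maps have two-sided inverses. We write $\mathcal P$ for the category of positive objects, $\mathcal P_t$ for its subcategory of thunkable maps, and $\mathcal N_l$ for the category of negative objects and linear maps.

A *graph morphism* preserves sources, targets and identities. Naturality is always meant in each variable separately, with respect to all maps.

A *symmetric monoidal duploid* has a symmetric premonoidal structure $(\otimes,1)$ on $\mathcal P$ restricting to a symmetric monoidal structure on $\mathcal P_t$, with all maps of $\mathcal P_t$ central. One extends it by $X\otimes Y={\Downarrow}X\otimes{\Downarrow}Y$, a positive object. Two maps $e:X'\to X$ and $f:Y'\to Y$ *commute for* $\otimes$ if

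$$(X\otimes f)\circ(e\otimes Y')=(e\otimes Y)\circ(X'\otimes f),$$

and $f$ is *central for* $\otimes$ if it commutes with every $e$. A *$(\otimes,⅋)$-duploid* also carries the dual structure $(⅋,\bot)$, whose products are negative.

A *dialogue duploid* is a $(\otimes,⅋)$-duploid with a strong monoidal equivalence $(-)^*$ between $(\mathcal D,\otimes)$ and $(\mathcal D,⅋)^{\mathrm{op}}$, and coherent bijections $\mathcal D(X\otimes Y,Z)\cong\mathcal D(X,Y^*⅋Z)$ natural in $X,Y,Z$.

We use four known facts.

- **(D1)** Every adjunction has an associated duploid, which is associative exactly when the monad is idempotent. Every duploid is equivalent to that of the adjunction $\mathcal P_t(X,{\Downarrow}N)\cong\mathcal D(X,N)\cong\mathcal N_l({\Uparrow}X,N)$ [MM14; MMM26, §3].
- **(D2)** A map $f:X\to Y$ is thunkable if and only if the single path $X\to Y\to{\Uparrow}Y\to{\Downarrow}{\Uparrow}Y$ associates. An object $X$ is positive if and only if $\omega:X\to{\Downarrow}X$ is linear. The dual statements also hold [MM14, Prop. 13; Szi26, §3].
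- **(D3)** There are natural bijections $\mathcal D({\Downarrow}X,Y)\cong\mathcal D(X,Y)\cong\mathcal D(X,{\Uparrow}Y)$ [MMM26, §5].
- **(D4)** Thunkable maps are central for $\otimes$. Dually, linear maps are central for $⅋$ [MMM26, §5].

## 3. The Hasegawa–Thielecke theorem without involution

**Definition 3.1.** A *weak negation* on a $(\otimes,⅋)$-duploid is a graph morphism $(-)^\perp$ from $\mathcal D^{\mathrm{op}}$ to $\mathcal D$ with two natural families of *injections*

$$n:\mathcal D(Y,Z)\to\mathcal D(1,Y^\perp⅋Z),\qquad c:\mathcal D(X,Y^\perp)\to\mathcal D(X\otimes Y,\bot).$$

For $f:Y'\to Y$, $g:Y\to Z$, $k:Z\to Z'$, $e:X'\to X$ and $h:X\to Y^\perp$, naturality reads

$$\begin{aligned}n(g\circ f)&=(f^\perp⅋Z)\circ n(g),&\qquad n(k\circ g)&=(Y^\perp⅋k)\circ n(g),\\ c(h\circ e)&=c(h)\circ(e\otimes Y),& c(f^\perp\circ h)&=c(h)\circ(X\otimes f).\end{aligned}$$

No relation between $n$ and $c$ is required. Each of them turns a commutation into an instance of associativity.

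**Lemma 3.2.** *With this notation:*

1. *if $f^\perp$ and $k$ commute for $⅋$, then $(f,g,k)$ associates;*
2. *if $e$ and $f$ commute for $\otimes$, then $(e,h,f^\perp)$ associates.*

*Proof.* The map $n(g)$ has a negative target, so it is thunkable. Hence

$$\begin{aligned}n(k\circ(g\circ f))&=\big((Y'^\perp⅋k)\circ(f^\perp⅋Z)\big)\circ n(g),\\ n((k\circ g)\circ f)&=\big((f^\perp⅋Z')\circ(Y^\perp⅋k)\big)\circ n(g).\end{aligned}$$

The map $c(h)$ has a positive source, so it is linear. Hence

$$\begin{aligned}c(f^\perp\circ(h\circ e))&=c(h)\circ\big((e\otimes Y)\circ(X'\otimes f)\big),\\ c((f^\perp\circ h)\circ e)&=c(h)\circ\big((X\otimes f)\circ(e\otimes Y')\big).\end{aligned}$$

In each case the hypothesis equates the right-hand sides, and injectivity concludes. ∎

**Theorem 3.3.** *In a $(\otimes,⅋)$-duploid with a weak negation, a map is central for $⅋$ if and only if it is linear. For every map $f$, the following are equivalent:*

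1. *$f$ is central for $\otimes$;*
2. *$f^\perp$ is linear;*
3. *$f^\perp$ is central for $⅋$;*
4. *$f$ is thunkable.*

*Proof.* A map central for $⅋$ commutes with every $f^\perp$, so it is linear by Lemma 3.2(1). The converse is (D4). For the equivalence, $1\Rightarrow2$ is Lemma 3.2(2) and $3\Rightarrow4$ is Lemma 3.2(1), while $2\Rightarrow3$ and $4\Rightarrow1$ are (D4). ∎

**Definition 3.4.** A $(\otimes,⅋)$-duploid is *closed* if it has graph morphisms $Y\multimap-$ and bijections (1) natural in $X,Y',Z$. It is *naturally closed* if, in addition, each $-\multimap Y'$ is a contravariant graph morphism and (1) is natural in $Y$.

**Corollary 3.5.** *Theorem 3.3 applies to naturally closed duploids and to dialogue duploids.*

*Proof.* Put $Y^\perp=Y\multimap\bot$. The unitors are natural, linear and thunkable isomorphisms $1\otimes Y\cong{\Downarrow}Y$ and $\bot⅋Z\cong{\Uparrow}Z\cong Z⅋\bot$. With (D3) and (1), they give natural bijections

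$$\mathcal D(Y,Z)\cong\mathcal D(1\otimes Y,\bot⅋Z)\cong\mathcal D(1,Y^\perp⅋Z),$$

$$\mathcal D(X,Y^\perp)\cong\mathcal D(X,Y^\perp⅋\bot)\cong\mathcal D(X\otimes Y,\bot⅋\bot)\cong\mathcal D(X\otimes Y,\bot).$$

In a dialogue duploid, take $Y^\perp=Y^*$ and argue in the same way. ∎

This proves Theorem A. No distributor was used, and we obtain the statement about $\otimes$ as well as the suggested one about $⅋$.

## 4. Fragments of dialogue duploids

**Effects.** A *dialogue category* is a symmetric monoidal category $(\mathcal C,\otimes,I)$ with an object $\bot$, objects $\neg A$, and bijections $\mathcal C(A\otimes W,\bot)\cong\mathcal C(W,\neg A)$ natural in $W$. Write $\langle A\rangle=\mathcal C(A,\bot)$. By the Yoneda lemma, the following data are equivalent:

- a Kleisli map $A'\to\neg\neg A$;
- a map $\neg A\to\neg A'$;
- a family of functions $\langle A\otimes W\rangle\to\langle A'\otimes W\rangle$, natural in $W$.

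We call this an *effect* $A'\rightsquigarrow A$. By symmetry, it acts on any tensor factor. Effects $A'\rightsquigarrow A$ and $B'\rightsquigarrow B$ *commute* if their two composite actions

$$\langle A\otimes B\otimes W\rangle\to\langle A'\otimes B'\otimes W\rangle$$

agree for all $W$. This is ordinary commutation in the premonoidal Kleisli category. A map of $\mathcal C$ induces a *pure* effect, which commutes with all effects by naturality.

**Definition 4.1.** Let $\mathcal A$ and $\mathcal B$ be full subcategories of $\mathcal C$ containing $I$, closed under isomorphism and $\otimes$, with $\neg\mathcal A\subseteq\mathcal B$ and $\neg\mathcal B\subseteq\mathcal A$. The *fragment* $\mathcal D[\mathcal A,\mathcal B]$ is the duploid of the adjunction $\mathcal A\rightleftarrows\mathcal B^{\mathrm{op}}$ given by negation. Its *monad* is $T=\neg\neg$ on $\mathcal A$.

The duploid $\mathcal D[\mathcal C,\mathcal C]$ is a dialogue duploid [MMM26, §8]. A fragment is a full sub-duploid of it, closed under $\otimes$, $1$, $⅋$, $\bot$ and the shifts.

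Concretely, each object $X$ has components $X_0\in\mathcal A$ and $X_1\in\mathcal B$. They are $(A,\neg A)$ for the positive object $A$, and $(\neg B,B)$ for the negative object $B$. One has

$$\mathcal D(X,Y)=\langle X_0\otimes Y_1\rangle,\qquad(X\otimes Y)_0=X_0\otimes Y_0,\qquad(X⅋Y)_1=X_1\otimes Y_1.$$

Transposing $f:X\to Y$ gives effects $f_0:X_0\rightsquigarrow Y_0$ and $f_1:Y_1\rightsquigarrow X_1$. Precomposition with $f$ is the action of $f_0$, and postcomposition is the action of $f_1$. The maps $f\otimes Z$ and $f⅋Z$ are given by $f_0\otimes Z_0$ and $f_1\otimes Z_1$.

**Lemma 4.2.** *In a fragment:*

1. *a path $(f,g,k)$ associates if and only if the two composite actions of $f_0$ and $k_1$ agree on $g$;*
2. *$f$ is central for $\otimes$ if and only if $f_0$ commutes with all effects between objects of $\mathcal A$, and $k$ is central for $⅋$ if and only if $k_1$ commutes with all effects between objects of $\mathcal B$;*
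3. *polarities, thunkability and linearity are the same as in $\mathcal D[\mathcal C,\mathcal C]$.*

*Proof.* The first two claims follow from the description above, since every effect in $\mathcal A$ is some $e_0$ and every effect in $\mathcal B$ is some $e_1$. The third follows from (D2), whose tests only involve shifts. ∎

**Linear distributivity.** By fullness, a fragment contains the distributors of the ambient dialogue duploid. By Lemma 4.2(3), it satisfies all their equations, including those conditional on polarity, thunkability or linearity. Our counterexamples therefore do not depend on a choice of axioms. This matters because the axioms need some care.

**Remark 4.3.** In [MMM26], the distributor is said to be natural component-wise. This must be read with restrictions, as for the commutators of [Mel17]. Indeed, with $A=1$ and $C=\bot$ the distributor is a map ${\Downarrow}{\Uparrow}B\to{\Uparrow}{\Downarrow}B$. The unit laws force it to be the identity of $TP$ when $B=P$ is positive, and the unit $\eta_{\Downarrow N}$ when $B=N$ is negative. Naturality for the canonical map $P\to{\Uparrow}P$ then says $T\eta_P=\eta_{TP}$. Unrestricted naturality would thus force associativity, and exclude every non-associative dialogue duploid.

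**Example 4.4.** If $\mathcal A\subseteq\mathcal B$, the fragment is naturally closed. Let $Y^\perp$ be the negative object with $(Y^\perp)_1=Y_0$, let $(f^\perp)_1=f_0$, and put $Y\multimap Y'=Y^\perp⅋Y'$. Both sides of (1) are then $\langle X_0\otimes Y_0\otimes Y'_1\otimes Z_1\rangle$.

Take for instance $\mathcal C=\mathcal B=\mathbf{Set}$ and $\bot=2$, with $\mathcal A$ the non-empty sets. The negative object $\emptyset$ receives exactly one map from each object. But every object has at least two maps to $\bot$, so the fragment is not self-dual. Theorem A thus covers duploids which are not dialogue duploids.

## 5. The failure of the theorem without negation

### 5.1. Affine monads

**Proposition 5.1.** *The duploid of the Eilenberg–Moore adjunction $L\dashv R$ of an affine monad $T$ on $\mathbf{Set}$ is a fragment. Its disjunction is the product of algebras, and all its maps are central for $⅋$.*

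*Proof.* Let $\mathcal C=\mathbf{Set}\times(\mathbf{Set}^T)^{\mathrm{op}}$, with

$$(X,N)\otimes(Y,M)=(X\times Y,\;M^X\times N^Y),\qquad I=(1,1),\qquad\bot=(1,L1).$$

On $\mathbf{Set}\times\mathbf{Set}^{\mathrm{op}}$, this tensor is the symmetric monoidal structure of the Chu construction over the terminal object [Bar79; HS03]. Its structural maps are built from canonical bijections between products and powers. These are homomorphisms when $N$ and $M$ are algebras, so the structure lifts to $\mathcal C$.

We have $\langle(X,N)\rangle\cong RN$. Therefore

$$\langle(X,N)\otimes(Y,M)\rangle\cong(RM)^X\times(RN)^Y\cong\mathcal C\big((Y,M),(RN,LX)\big),$$

naturally in $(Y,M)$. So $\mathcal C$ is a dialogue category with $\neg(X,N)=(RN,LX)$.

Let $\mathcal A$ consist of the objects $(X,1)$ and $\mathcal B$ of the objects $(1,N)$, up to isomorphism. Both are closed under $\otimes$, which is the cartesian product on each. We have $\neg(X,1)=(1,LX)$ and, since $T$ is affine, $\neg(1,N)=(RN,L1)\cong(RN,1)$. This is a fragment, and its adjunction is $L\dashv R$.

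An effect $(1,N')\rightsquigarrow(1,N)$ is a function $RN\to RN'$. On

$$\langle(1,N)\otimes(1,M)\otimes(Z,O)\rangle\cong(RN)^Z\times(RM)^Z\times RO,$$

it acts on the first factor only. An effect on $(1,M)$ acts on the second factor only, so the two commute. ∎

**Theorem 5.2.** *For the finite distribution monad, this fragment is not associative, although every map is central for both $\otimes$ and $⅋$.*

*Proof.* The monad is affine, commutative and not idempotent. A monad on $\mathbf{Set}$ has a unique strength, so its commutativity means that all maps are central for $\otimes$. Apply Proposition 5.1 and (D1). ∎

A non-associative duploid has both a non-thunkable map and a non-linear map, so this gives Theorem B(1). The duploid is even symmetric monoidal closed, in the sense of [MMM26, §6].

### 5.2. A closed counterexample

**Theorem 5.3.** *There is a closed fragment with finite hom-sets which is not associative, and in which every map is central for both $\otimes$ and $⅋$.*

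*Proof.* All vector spaces are finite-dimensional over a finite field $\mathbb F$.

*Step 1: a category with a representable pairing.* An object of $\mathcal O$ is a triple $u=(u_p,u_n,u_m)$ of vector spaces, with direct sum $|u|$. A map $u\to u'$ is an expression $F+\varepsilon G$ with $F,G:|u|\to|u'|$ linear, where:

- $F$ preserves the three summands;
- $G$ sends $u_p$ into $u'_n$, and $u_n\oplus u_m$ into $u'_p$.

Maps compose by the rule $\varepsilon^2=0$.

Call a bilinear form on $|u|\times|v|$ *mixed* if it is supported on the blocks $u_p\times(v_n\oplus v_m)$ and $(u_n\oplus u_m)\times v_p$. Call it *unmixed* if it is supported on the other two blocks. Let $\beta(u,v)$ be the space of expressions $B+\varepsilon B'$ with $B$ mixed and $B'$ unmixed.

Precomposition with $F$ preserves both kinds of forms, and precomposition with $G$ turns mixed forms into unmixed ones. So precomposition over $\mathbb F[\varepsilon]/(\varepsilon^2)$ makes $\beta$ a symmetric contravariant bifunctor. As a vector space, we identify $\beta(u,v)$ with all bilinear forms on $|u|\times|v|$, through $B+\varepsilon B'\mapsto B+B'$.

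Put $\neg v=((v_n\oplus v_m)^*,v_p^*,v_p^*)$. The three evaluation pairings add up to a mixed form in $\beta(\neg v,v)$. Pulling it back gives a bijection $\mathcal O(u,\neg v)\cong\beta(u,v)$, natural in $u$. Indeed, $F$ supplies exactly the mixed blocks and $G$ exactly the unmixed ones.

By this bijection, a map $\neg u\to\neg u'$ acts as a transformation $\beta(u,v)\to\beta(u',v)$. We need two cases.

- **(a)** If $u$ and $u'$ are concentrated in $p$, such a map is a pair of linear maps $\varphi_n,\varphi_m:u'_p\to u_p$. It precomposes the first argument with $\varphi_n$ on the blocks facing $v_p$ and $v_n$, and with $\varphi_m$ on the block facing $v_m$.
- **(b)** If $u_p=u'_p=0$, such a map is any linear map $\psi:|u'|\to|u|$. It precomposes the first argument with $\psi$ on all blocks.

*Step 2: a dialogue category.* Let $\mathcal C=\mathbf{Vect}\times\mathcal O\times\mathbf{Vect}^{\mathrm{op}}$. Define $(V,u,W)\otimes(V',u',W')$ as

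$$\big(V\otimes V',\ \ (V\otimes u')\oplus(V'\otimes u),\ \ \mathrm{Hom}(V,W')\oplus\mathrm{Hom}(V',W)\oplus\beta(u,u')\big),$$

with unit $(\mathbb F,0,0)$. Distribute over direct sums and use $\beta(V\otimes u,u')\cong\mathrm{Hom}(V,\beta(u,u'))$. Any bracketing of a product of objects $(V_i,u_i,W_i)$ then becomes

$$\Big(\bigotimes_iV_i,\quad\bigoplus_iV_{\hat\imath}\otimes u_i,\quad\bigoplus_i\mathrm{Hom}(V_{\hat\imath},W_i)\oplus\bigoplus_{i<j}\mathrm{Hom}\big(V_{\hat\imath\hat\jmath},\beta(u_i,u_j)\big)\Big),\tag{2}$$

where hats mark the factors omitted from $\bigotimes_lV_l$. Since $\beta$ is symmetric, (2) is invariant under permutations. These identifications define the associator and the symmetry. On each summand, a coherence diagram reduces to one for vector spaces, so $\mathcal C$ is symmetric monoidal.

With $\bot=(0,0,\mathbb F)$ we have $\langle(V,u,W)\rangle=W$. The formula for the tensor then shows that $\mathcal C$ is a dialogue category with $\neg(V,u,W)=(W,\neg u,V)$. Let $\mathcal A$ be defined by $u_n=u_m=0$, and $\mathcal B$ by $u_p=0$. This is a fragment with finite hom-sets.

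*Step 3: centrality.* An effect consists of a linear map on $V$, one on $W$, and a map $\neg u\to\neg u'$. Acting on the $i$-th factor, it preserves each summand of the third component of (2). There it acts on whichever of $V_i$, $W_i$, $u_i$ occurs.

Consequently, two effects commute as soon as their actions on $\beta(u_1,u_2)$ do. If both are in $\mathcal A$, these actions precompose the two different arguments of a form, by (a). If both are in $\mathcal B$, the same holds by (b). So all maps are central for both connectives.

*Step 4: non-associativity.* Take $P=(0,(\mathbb F,0,0),0)$ and $K=(0,(0,\mathbb F,\mathbb F),0)$, so that $\langle P\otimes K\rangle=\mathbb F^2$. The effect $(\varphi_n,\varphi_m)=(1,0)$ on $P$ acts as a coordinate projection. The effect on $K$ which swaps the two summands exchanges the coordinates. These do not commute, so some path does not associate by Lemma 4.2(1).

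*Step 5: closure.* For $A=(V,(u_p,0,0),W)$ in $\mathcal A$, let $A^\circ=(V,(0,u_p,0),W)$, which lies in $\mathcal B$. The middle components have the same underlying space. So for $A'\in\mathcal A$ and $B\in\mathcal B$, formula (2) gives a bijection

$$\langle A'\otimes A\otimes B\rangle\cong\langle A'\otimes A^\circ\otimes B\rangle.$$

It commutes with the effects of $\mathcal A$ on $A'$, because (a) treats the blocks facing $p$ and $n$ alike. It commutes with the effects of $\mathcal B$ on $B$, by (b).

Let $Y^\perp$ be the negative object $(Y_0)^\circ$, and put $Y\multimap Y'=Y^\perp⅋Y'$. Taking $A'=X_0$, $A=Y_0$ and $B=Y'_1\otimes Z_1$ gives (1), naturally in $X$, $Y'$ and $Z$. ∎

This is Theorem B(2). Together with Corollary 3.5, it decides the suggested refinement: it is true with naturality in $Y$, and false without it.

### 5.3. Weakening and contraction

Call a fragment *cartesian* if the tensor of $\mathcal C$ is the cartesian product. Diagonals and projections then provide contraction and weakening for both $\otimes$ and $⅋$.

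**Theorem 5.4.** *Some cartesian fragment has a map central for $\otimes$ which is not thunkable, and a map central for $⅋$ which is not linear.*

*Proof.* A *graded space* is a vector space $V=V_a\oplus V_b\oplus V_{b'}\oplus V_c$ over a field $\mathbb F$. A function between graded spaces is *admissible* if it has the form

$$(a,b,b',c)\mapsto\big(Fa,\;Gb,\;G'b',\;Hc+B(a,b)+B'(a,b')\big),$$

with $F,G,G',H$ linear and $B,B'$ bilinear. Admissible functions compose.

An object of $\mathcal C$ is a family $(V_x)_{x\in X}$ of graded spaces. A map to $(W_y)_{y\in Y}$ is a function $\sigma:X\to Y$ with admissible functions $V_x\to W_{\sigma x}$. The cartesian product is $(V_x\oplus W_y)_{(x,y)}$. Let $\bot$ be the single space $\mathbb F$ in degree $c$.

For $W=(W_y)_{y\in Y}$, let $\neg W$ be the constant family, indexed by the set $\langle W\rangle$, whose components are

$$(\neg W)_a=\prod_y(W_{y,b}\oplus W_{y,b'})^*,\qquad(\neg W)_b=(\neg W)_{b'}=\prod_yW_{y,a}^*,\qquad(\neg W)_c=\mathbb F^Y.$$

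Fix $x$. A family of admissible functions $V_x\oplus W_y\to\bot$, indexed by $y$, splits uniquely into three parts:

- the terms involving only $W_y$, which give an index in $\langle W\rangle$;
- the cross terms, which give linear maps in degrees $a$, $b$ and $b'$;
- the terms involving only $V_x$, which give the component in degree $c$.

Hence $\langle V\times W\rangle\cong\mathcal C(V,\neg W)$, naturally in $V$. Let $\mathcal A$ be the families vanishing in degrees $b$ and $b'$, and $\mathcal B$ those vanishing in degree $a$. This is a cartesian fragment.

Let $P\in\mathcal A$ be a line in degree $a$, with coordinate $s$. Let $K\in\mathcal B$ be a plane, with coordinates $r$ in degree $b$ and $r'$ in degree $b'$. At each index of $W$, elements of $\langle P\times W\rangle$ and $\langle K\times W\rangle$ have the respective forms

$$h(w)+s\,\lambda(w_b)+s\,\lambda'(w_{b'})\qquad\text{and}\qquad h(w)+r\,\mu(w_a)+r'\,\mu'(w_a),$$

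with $\lambda,\lambda',\mu,\mu'$ linear. Let $\varphi$ replace $\lambda'$ by $0$, and let $\psi$ exchange $\mu$ and $\mu'$. Both operations are natural in $W$, so they are effects on $P$ and on $K$.

An effect $Q'\rightsquigarrow Q$ in $\mathcal A$ acts on $\langle P\times Q\times W\rangle\cong\mathcal C(P\times W,\neg Q)$ by postcomposition with a map $\neg Q\to\neg Q'$. Now $\neg Q$ vanishes in degree $a$. So this map has no bilinear part, and is linear and degree-preserving on each space.

For the same reason, $s$ occurs in a map $P\times W\to\neg Q$ only in degree $c$, as $s\,\lambda(w_b)+s\,\lambda'(w_{b'})$ with $\lambda,\lambda'$ vector-valued. Deleting the second term commutes with linear postcomposition. So $\varphi$ commutes with every effect in $\mathcal A$.

For $Q\in\mathcal B$, the object $\neg Q$ vanishes in degrees $b$ and $b'$. Maps out of it are again linear on each space, and $r,r'$ occur only in degree $c$. So $\psi$ commutes with every effect in $\mathcal B$.

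Finally, consider $sr'\in\langle P\times K\rangle$. Applying $\varphi$ and then $\psi$ gives $0$, whereas the other order gives $sr$. Lemma 4.2 concludes. ∎

This completes Theorem B. In the cartesian case, unlike in §5.1 and §5.2, commutativity still implies idempotence.

**Proposition 5.5.** *A cartesian fragment in which every map is central for $\otimes$ is a preorder.*

*Proof.* The object $\Omega=\neg I\cong\bot$ lies in $\mathcal A$. Consider the effect $\Omega\rightsquigarrow I$ which sends every element of $\langle W\rangle$ to the projection in $\langle\Omega\times W\rangle$. It commutes with itself. Taking $W=\Omega$, this says that the first two projections $\Omega^3\to\Omega$ are equal. So every set $\langle X\rangle$ has at most one element. ∎

## 6. The theorem over sets

A fragment is *over $\mathbf{Set}$* if $\mathcal A$ is monoidally equivalent to $(\mathbf{Set},\times)$. Its monad is then a monad on $\mathbf{Set}$.

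For any monad $T$ on $\mathbf{Set}$, we read $t\in TX$ as an $X$-ary operation on $T$-algebras. A Kleisli map is central exactly when each of its values commutes with all operations. An algebra $\Omega$ gives interpretation maps $\iota_X:TX\to\Omega^{\Omega^X}$, natural in $X$.

**Proposition 6.1.** *Suppose that $\Omega$ has at least two elements and that $\iota_2$ is bijective. Then every $t\in TP$ which commutes with all operations is $\eta(p_0)$ for some $p_0\in P$.*

*Proof.* Since $1$ is a retract of $2$, the map $\iota_1$ is also bijective. Thus every unary or binary function on $\Omega$ is an operation. Moreover, an equation in at most two variables holds in all algebras once it holds in $\Omega$.

Fix distinct elements $0,1\in\Omega$. Let $c_\omega$ be the unary operation inducing the constant $\omega$. Choose a binary operation $\wedge$ with $1\wedge y=y$ and $0\wedge y=0$ for all $y\in\Omega$. Commutation with $c_\omega$ shows that $t$ sends the constant family $\omega$ to $\omega$.

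Commutation with a retraction of $\Omega$ onto $\{0,1\}$ shows that $t(\chi_S)\in\{0,1\}$ for every characteristic function $\chi_S$. Commutation with $\wedge$, and with an operation exchanging $0$ and $1$, then shows that

$$U=\{S\subseteq P:t(\chi_S)=1\}$$

is an ultrafilter.

Since $t$ commutes with itself, the product ultrafilter $U\otimes U$ on $P\times P$ is invariant under exchange of coordinates. Choose a linear order on $P$. The disjoint sets $\{(p,q):p<q\}$ and $\{(p,q):q<p\}$ are exchanged, so neither is in $U\otimes U$. Hence the diagonal is in $U\otimes U$, and $U$ contains a singleton $\{p_0\}$.

Now work in the free algebra $TP$, with generators $x_p=\eta(p)$, and put $z=x_{p_0}$. Let $e_{p_0}=c_1(z)$, and let $e_p=c_0(z)$ for $p\ne p_0$. The equations

$$c_1(z)\wedge y=y,\qquad c_0(z)\wedge y=c_0(z),\qquad t\big((e_p)_p\big)=c_1(z),\qquad t\big((z)_p\big)=z$$

involve at most two variables and hold in $\Omega$. They therefore hold in $TP$.

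By the second equation, $e_p\wedge x_p=e_p\wedge z$ for all $p$. Apply $t$ to both families and commute it with $\wedge$. This gives $c_1(z)\wedge t((x_p)_p)=c_1(z)\wedge z$, that is, $t=z$. ∎

**Theorem 6.2.** *In a fragment over $\mathbf{Set}$ with a non-affine monad, every map central for $\otimes$ is thunkable. A monad on $\mathbf{Set}$ is the monad of a fragment where this fails if and only if it is affine and has a central Kleisli map which is not thunkable.*

*Proof.* Consider the algebra $\Omega=\neg I\cong\bot$. Since $I$ lies in $\mathcal A\cap\mathcal B$, so does $\Omega$.

For $X\in\mathcal A$, the map $\iota_X$ is the action of the functor $\mathcal C(I,-)$ on maps $\neg X\to\bot$:

$$TX\cong\mathcal C(\neg X,\bot)\longrightarrow\mathbf{Set}\big(\mathcal C(I,\neg X),\,\mathcal C(I,\bot)\big)\cong\Omega^{\Omega^X}.$$

This functor is an equivalence on $\mathcal A$. So $\iota_X$ is bijective whenever $\neg X\in\mathcal A$, and in particular for $X=I$ and $X=\Omega$.

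Thus $T1\cong\Omega^\Omega$. If $T$ is not affine, $\Omega$ has at least two elements. Then $2$ is a retract of $\Omega$, and $\iota_2$ is bijective by naturality. By Proposition 6.1, a central map $f$ has $f_0$ pure, so it is thunkable by Lemma 4.2(1).

The second assertion follows from the first and Proposition 5.1. ∎

This proves Theorem C.

**Example 6.3.** Let $\mathcal C$ be the cartesian closed category of compactly generated Hausdorff spaces, with $\bot$ the discrete two-point space. Let $\mathcal A$ be the discrete spaces and $\mathcal B$ the Stone spaces. This is a fragment over $\mathbf{Set}$, and $T$ is the free Boolean algebra monad. Theorem 6.2 applies to it. Yet $T$ is not a continuation monad on $\mathbf{Set}$, since $T\mathbb N$ is countably infinite.

**Example 6.4.** The two conclusions of Theorem A can come apart. Apply Proposition 5.1 to the ultrafilter monad. An ultrafilter commuting with itself is principal, as we just saw, so maps central for $\otimes$ are thunkable. A discontinuous function between compact Hausdorff spaces, however, is central for $⅋$ and is not linear.

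## 7. The dialogue envelope

The counterexamples arise because a fragment can have too few effects to test centrality. We now show that the missing tests can always be added.

**Theorem 7.1.** *For every small symmetric monoidal duploid $\mathcal D$, there are a dialogue category $\mathcal C$ and a fully faithful strong monoidal duploid functor $E:\mathcal D\to\mathcal D[\mathcal C,\mathcal C]$ which reflects thunkability.*

*Proof.* *Step 1: negative objects as presheaves.* Each object $Z$ defines a presheaf $\widehat Z=\mathcal D(-,Z)$ on $\mathcal P$. For positive $X$, we have $\widehat X=\mathcal P(-,X)\cong\widehat{{\Uparrow}X}$ by (D3).

The assignment $N\mapsto\widehat N$ is fully faithful on $\mathcal N_l$. To see this, let $\alpha:\widehat N\to\widehat M$ be natural. On $\mathcal P_t$, the presheaf $\widehat N$ is represented by ${\Downarrow}N$. So $\alpha=k\circ-$ for a unique $k:N\to M$.

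Naturality on all of $\mathcal P$ says that $(f,g,k)$ associates whenever $f$ is in $\mathcal P$. This is equivalent to linearity of $k$, because maps into negative objects are thunkable and any $f$ factors as $f^\dagger\circ\omega$ with $\omega$ thunkable.

*Step 2: a symmetric monoidal category.* For a positive object $X$ and a presheaf $F$ on $\mathcal P$, put $X\cdot F=F(X\otimes-)$. This is contravariantly functorial in $X\in\mathcal P_t$, because thunkable maps are central. Let $\mathcal F$ be a small full subcategory of presheaves containing all the $\widehat Z$ and closed under these operations. Form the disjoint union

$$\mathcal E=\mathcal P_t\;\sqcup\;\mathcal F^{\mathrm{op}}\;\sqcup\;\{\infty\},$$

where $\{\infty\}$ is the terminal category. Extend the tensor of $\mathcal P_t$ by $X\otimes F=F\otimes X=X\cdot F$, and let all remaining products be $\infty$.

A product with exactly one factor $F$, the others being in $\mathcal P_t$, is a presheaf $F(w(-))$. Here $w(-)$ is a bracketed tensor of the other factors and the argument. The structural isomorphisms between such products are obtained by applying $F$ to those of $\mathcal P$. Every coherence diagram thus either follows from coherence in $\mathcal P_t$ or lies in $\{\infty\}$. So $\mathcal E$ is symmetric monoidal.

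*Step 3: negation.* Let $\mathcal C$ be the category of presheaves on $\mathcal E$ with Day convolution. It is symmetric monoidal closed, and the Yoneda embedding $y$ is strong monoidal [Day70]. Choose as $\bot$ the presheaf

$$\bot(F)=F(1),\qquad\bot(X)=\bot(\infty)=\emptyset.$$

Then $\mathcal C$ is a dialogue category with $(\neg ye)(e')\cong\bot(e\otimes e')$.

For $X\in\mathcal P_t$, the presheaf $\neg yX$ is empty outside $\mathcal F^{\mathrm{op}}$. Its value at $F$ is $F(X)\cong\mathcal E(F,\widehat X)$. For negative $N$, the presheaf $\neg y\widehat N$ is empty outside $\mathcal P_t$. Its value at $X$ is $\mathcal D(X,N)\cong\mathcal P_t(X,{\Downarrow}N)$. Therefore

$$\neg yX\cong y\widehat{{\Uparrow}X},\qquad\neg y\widehat N\cong y{\Downarrow}N,\qquad\langle yX\otimes y\widehat N\rangle\cong\mathcal D(X,N),$$

and the first two isomorphisms are induced by the third.

Along the full embeddings $X\mapsto yX$ and $N\mapsto y\widehat N$, the adjunction of negation thus restricts to the adjunction of (D1). This gives an equivalence $E$ from $\mathcal D$ to a full sub-duploid of $\mathcal D[\mathcal C,\mathcal C]$ closed under shifts. By (D2), $E$ preserves and reflects polarities, thunkability and linearity.

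*Step 4: the tensor.* The functor $y$ is strong monoidal on $\mathcal P_t$. It remains to check naturality of $yZ\otimes yX\cong y(Z\otimes X)$ for an arbitrary map $f:X\to Y$ of $\mathcal P$.

An effect is determined by its action against representables, and here only the $yF$ give non-empty sets. The effect $Ef$ acts on $\langle yY\otimes yF\rangle\cong F(Y)$ as $F(f)$. Hence $yZ\otimes Ef$ acts as $(Z\cdot F)(f)=F(Z\otimes f)$, which is the action of $E(Z\otimes f)$.

The other variable follows by symmetry. Objects of arbitrary polarity are covered because $E$ preserves shifts. ∎

**Corollary 7.2.** *For a map $f$ in a small symmetric monoidal duploid, the following are equivalent:*

1. *$f$ is thunkable;*
2. *the image of $f$ under every strong monoidal duploid functor is central;*
3. *$Ef$ is central.*

*Proof.* Duploid functors preserve thunkability by definition, so $1\Rightarrow2$ follows from (D4). The implication $2\Rightarrow3$ is immediate. If $Ef$ is central, it is thunkable by Corollary 3.5, and $E$ reflects thunkability. ∎

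This proves Theorem D.

## 8. Centrality and negation: a historical perspective

Centrality comes from Power and Robinson [PR97]. Thielecke [Thi97] related it to thunkability in continuation models, a relation also basic to Selinger's control categories [Sel01]. Führmann [Füh99] studied thunkability for general monads. The equivalence of commutativity and idempotence for the continuation monad of a dialogue category is attributed to Hasegawa in [MT10]. Centres of general strong monads are studied in [CLZ23].

The closest work is [MMM26], and the idea of expressing composition through a duality is theirs. Their suggested refinement goes back to a syntactic argument in [MM13, p. 262]. Section 3 isolates two injections from this idea and chains them so that no double negation is eliminated.

Linear distributivity is due to Cockett and Seely [CS97], and its polarised form to Melliès [Mel17]. Theorem 5.3 has an associative precedent in the work of Halbig and Zorman [HZ23], who show that a tensor-representable internal hom need not come from rigid duals. Our construction is different, and it separates centrality from linearity.

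Proposition 5.1 adapts the self-dualisation of [Bar79; HS03] to an adjunction. Theorem 5.4 uses a second-order variant of the families of vector spaces found in the semantics of differentiation [LV23]. Proposition 6.1 uses familiar reasoning on primal algebras, and the classical fact that an ultrafilter commuting with itself is principal.

Theorem 7.1 is related to the $*$-autonomous envelopes of Hyland [Hyl02] and Shulman [Shu21]. It is also related to the representation of monads by linearly used continuations or state [EMS12; MS14], where values and computations live in two categories. Here the monad becomes a double negation on a single symmetric monoidal category.

## 9. Conclusion and future work

The Hasegawa–Thielecke theorem needs only a weak negation, natural in its argument. Linear distributivity does not replace it, even when combined with closure or with the structural rules. What holds in every small symmetric monoidal duploid is that thunkability equals centrality in all extensions.

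Two questions remain. We have not proved that fragments exhaust an axiomatically defined class of linearly distributive duploids. This does not affect Theorems A, B and D, but such a result would widen Theorem C. We have also not determined which fragments over $\mathbf{Set}$ have all their $⅋$-central maps linear.
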